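# The effective mass theorem without hypotheses on the band structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the effective mass limit for an arbitrary bounded periodic potential, in any dimension. For data with convergent envelopes we find the limit explicitly, whatever the multiplicities of the Bloch eigenvalues. It is a matrix Schrödinger equation with a differential constraint, and is in general nonlocal. For arbitrary data of bounded energy we represent the limit density by a family of such equations, with no assumption on band crossings or critical points. We also characterize the crystals for which the limit density is always the sum of the densities of the weak profiles.

## 1. Introduction

Let $\Gamma\subset\mathbb R^d$ be a lattice. We study, as $\varepsilon\to0$,

$$i\partial_t\psi=\big(H_\varepsilon+V(t,x,x/\varepsilon)\big)\psi,\qquad H_\varepsilon=-\tfrac12\Delta+\varepsilon^{-2}W(x/\varepsilon).\tag{1}$$

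The standing assumptions are:

* $W$ is real, bounded and $\Gamma$-periodic.
* $V(t,x,z)$ is real, bounded, Borel and $\Gamma$-periodic in $z$. It is uniformly continuous in $(t,x)$, uniformly in $z$.

### Best previous results

Barletti and Ben Abdallah [4] assume that *all* Bloch eigenvalues at quasimomentum $0$ are simple. Their initial envelopes converge in $L^2$ and are bounded in $H^\mu$, $\mu>0$. Their potential is time independent, with $\operatorname{ess\,sup}_z\int(1+|k|)^\mu|\hat V(k,z)|\,dk<\infty$. They prove that $|\psi|^2$ converges weakly to a sum of densities of scalar effective mass equations. The simplicity hypothesis fails whenever $W$ has two noncommuting point symmetries. Earlier results for finitely many bands are due to Poupaud and Ringhofer [13] and to Allaire and Piatnitski [1]. The latter also treat multiple eigenvalues that split into smooth branches.

The most general results I know on the limit density are those of Chabu, Fermanian Kammerer and Macià [5, 6], for smooth $W$ and smooth $V(t,x)$. They describe the time-averaged density for general data under three hypotheses:

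* multiplicities are at most two (they remark that this can be relaxed);
* the Hessians of the bands have constant rank near the critical sets;
* the crossing sets are smooth manifolds, along which the crossing is conical with nonvanishing group velocity.

They also treat an isolated pair of bands touching tangentially along a smooth manifold, under a maximal rank condition.

At a single degenerate point, approximations by $\varepsilon$-dependent matrix models are known. Dorodnyi [7] treats $V=0$. Bal, Cazeaux, Massatt and Quinn [3] treat modulated tight-binding models whose first-order symbol on each eigenspace is bounded or elliptic.

### What is new

1. **Theorem 1** contains the main theorem of [4]. It removes the simplicity hypothesis entirely, removes the $H^\mu$ bound, and gives strong asymptotics. At a multiple eigenvalue part of the mass escapes instantly, and the rest solves a *constrained* effective mass equation. Section 7 gives a smooth potential for which the constraint is $\operatorname{div}w=0$.
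2. **Theorem 2** describes the limit density for general data with none of the spectral hypotheses of [5, 6].
3. **Theorem 3** gives a necessary and sufficient condition for that limit to be always a sum over weak profiles. It also gives a sufficient condition involving only the gradients of the bands, with no reference to multiplicities or crossing sets.

I prove no rates in $\varepsilon$. For the critical manifolds covered by [5, 6], their formula is more explicit than Theorem 2.

The envelope decomposition and the matrices $A,B$ below go back to Luttinger and Kohn [12]. Lemma 7 is a Trotter–Kato argument with a degenerate limit, in the spirit of Kurtz [11]. Compression to a kernel under strong coupling is known as Zeno dynamics [8]. I also borrow the ideas of limit operators [14], IMS localization and profile decomposition [9].

## 2. Results

### Notation

Let $\Gamma^*$ be the dual lattice and $Y$ a half-open fundamental parallelepiped of $\Gamma^*$ centred at $0$. Put $\mathfrak h=L^2(\mathbb R^d/\Gamma)$, with normalized measure, $\mathcal H=L^2(\mathbb R^d_x;\mathfrak h)$ and $D=-i\nabla_x$. *Band-limited* means having compactly supported Fourier transform in $x$. The operator

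$$H(\xi)=\tfrac12(-i\nabla_z+\xi)^2+W(z)$$

on $\mathfrak h$ has eigenvalues $\lambda_1(\xi)\le\lambda_2(\xi)\le\cdots$, which are Lipschitz in $\xi$.

For $f=\sum_{\gamma\in\Gamma^*}f_\gamma(x)e^{i\gamma\cdot z}\in\mathcal H$ set

$$J_{\varepsilon,\theta}f=\sum_\gamma e^{i(\theta+\gamma)\cdot x/\varepsilon}\,1_Y(\varepsilon D)f_\gamma\in L^2(\mathbb R^d).$$

Then $JJ^*=1$ and $J^*J=1_Y(\varepsilon D)$. The components of $J_{\varepsilon,0}^*\psi$ in an eigenbasis of $H(0)$ are the envelope functions of [4].

**Effective equations.** Let $P(k)$ be a measurable family of finite rank orthogonal projections in $\mathfrak h$, and $\Lambda(k)$ a measurable family of self-adjoint operators on their ranges. We encode this pair by $R(k)=(\Lambda(k)-i)^{-1}P(k)$. For $f\in\operatorname{Ran}P(D)$, let $u[R,f]$ be the mild solution of

$$i\partial_tu=\Lambda(D)u+P(D)V(t)u,\qquad u(t)\in\operatorname{Ran}P(D),\qquad u(0)=f.\tag{2}$$

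Here $V(t)$ is multiplication by $V(t,x,z)$ on $\mathcal H$. The evolution is unitary on $\operatorname{Ran}P(D)$. The *density* of $u$ is $\|u(t,x)\|_{\mathfrak h}^2$.

**The equation at a point $(\theta,E)$.** Let $\Pi$ be the orthogonal projection on $\ker(H(\theta)-E)$. Let $S=(H(\theta)-E)^{-1}(1-\Pi)$ and $p=-i\nabla_z+\theta$. On $\operatorname{Ran}\Pi$ define

$$A(k)=\Pi(k\cdot p)\Pi,\qquad B(k)=\tfrac12|k|^2\Pi-\Pi(k\cdot p)S(k\cdot p)\Pi .$$

Let $P_{\theta,E}(k)$ be the projection on the kernel of $A(k)$ in $\operatorname{Ran}\Pi$. Let $R_{\theta,E}$ encode the pair

$$P=P_{\theta,E},\qquad \Lambda=PBP.$$

The constraint in (2) is then $A(D)u=0$. We write $B^\sharp(k)$ for the block-diagonal part of $B(k)$ with respect to the eigenspaces of $A(k)$.

### Convergent envelopes

**Theorem 1.** *Fix $\theta\in Y$, write $J=J_{\varepsilon,\theta}$, and suppose $J^*\psi_0^\varepsilon\to f$ in $\mathcal H$. With $E$ running over the distinct eigenvalues of $H(\theta)$, put*

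$$u_E=u[R_{\theta,E},P_{\theta,E}(D)f],\qquad b=f-\sum_EP_{\theta,E}(D)f,\qquad \rho(t,x)=\sum_E\|u_E(t,x)\|_{\mathfrak h}^2 .$$

*Let $\psi^\varepsilon$ and $r^\varepsilon$ solve (1) with data $\psi^\varepsilon_0$ and $Jb$.*

*(a) Locally uniformly in $t$,*

$$\psi^\varepsilon(t)=J\sum_Ee^{-iEt/\varepsilon^2}u_E(t)+r^\varepsilon(t)+o_{L^2(\mathbb R^d)}(1).$$

*Moreover $r^\varepsilon\to0$ in $L^2_{\rm loc}(\mathbb R^{1+d})$, and $|\psi^\varepsilon|^2\to\rho$ vaguely on $\mathbb R^{1+d}$.*

*(b) If $b=0$, then $\int\chi|\psi^\varepsilon(t)|^2\to\int\chi\rho(t)$ for all $\chi\in C_0(\mathbb R^d)$, locally uniformly in $t$.*

*(c) Suppose $V(t,x,z)\to0$ as $|x|\to\infty$, for each $t$ and almost every $z$. Then, for any $b$, the convergence in (b) holds locally uniformly in $t\neq0$. Also, locally uniformly in $t\in\mathbb R$,*

$$r^\varepsilon(t)=J\sum_Ee^{-iEt/\varepsilon^2}e^{-itA_E(D)/\varepsilon}e^{-itB_E^\sharp(D)}\Pi_Eb+o_{L^2(\mathbb R^d)}(1).$$

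If $\theta=0$ and all eigenvalues are simple, the eigenfunctions can be chosen real. Then $A=0$, $b=0$ and $B(k)=\frac12k\cdot\lambda_n''(0)k$, so (b) gives the main theorem of [4]. The potentials allowed in [4] satisfy both our standing assumption and the hypothesis of (c).

### General data

A *frame* is a triple $\alpha=(\varepsilon,\theta,E)$. We write $J_\alpha=J_{\varepsilon,\theta}$ and

$$h_\alpha(k)=\varepsilon^{-2}\big(H(\theta+\varepsilon k)-E\big),\qquad R_\alpha(k)=(h_\alpha(k)-i)^{-1}.$$

We view $R_\alpha$ in the separable Banach space $\mathcal X=L^1(\mathbb R^d,e^{-|k|}dk;\mathcal K(\mathfrak h))$, where $\mathcal K$ denotes the compact operators. Since $\|R_\alpha(k)\|\le1$, convergence in $\mathcal X$ is local convergence in measure.

A *frame sequence based at $(\theta,E)$* is a sequence of frames $\alpha_j=(\varepsilon_j,\theta_j,E_j)\to(0,\theta,E)$. An *effective symbol* is a limit of $R_{\alpha_j}$ in $\mathcal X$ along such a sequence. By Lemma 4, every effective symbol is a rational matrix function of $k$ and encodes an equation (2).

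A bounded sequence of data $\psi_0^j$, with $\varepsilon_j\to0$, is *energy-tight* if

$$\lim_{M\to\infty}\limsup_j\|1_{[M,\infty)}(\varepsilon_j^2H_{\varepsilon_j})\psi_0^j\|=0 .$$

Since $W$ is bounded, this is the usual $\varepsilon$-oscillation condition. Let $\psi^j$ denote the corresponding solutions.

**Theorem 2.** *Let $\psi_0^j$ be energy-tight, with $\|\psi_0^j\|=1$. There are a subsequence and probability measures $\nu_L$, $L\in\mathbb N$, all independent of $V$, with the following properties. Each $\nu_L$ is carried by quadruples $(\theta,E,R,f)$, where $R$ is an effective symbol based at $(\theta,E)$, $f\in\operatorname{Ran}P(D)$ and $\|f\|\le1$. For every $V$ and every $\phi\in C_c(\mathbb R^{1+d})$,*

$$\lim_{j\to\infty}\iint\phi|\psi^j|^2=\lim_{L\to\infty}\int\Big(\iint\phi\,\|u[R,f]\|_{\mathfrak h}^2\Big)d\nu_L .$$

*If $V$ and $\phi$ are Lipschitz in $(t,x)$, the error at level $L$ is $O(1/L)$. Conversely, for every effective symbol $R$ and every $f\in\operatorname{Ran}P(D)$, the density of $u[R,f]$ is the limit density of some energy-tight sequence.*

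The measures $\nu_L$ are constructed from the data in Section 5.

Consider two conditions on $W$.

**(C)** Whenever a frame sequence based at $(\theta,E)$ has $R_{\alpha_j}\to R\ne0$, one has $\theta_j-\theta=O(\varepsilon_j)$.

**(G)** For every $n$ and $\theta$ there is $c>0$ such that $|\nabla\lambda_n(\xi)|\ge c|\xi-\theta|$ for almost every $\xi$ near $\theta$.

Condition (C) depends only on the band functions, since these determine $\|R_\alpha(k)\|$. The inequality in (G) holds at nondegenerate critical points. It also holds at any crossing near which the group velocities stay away from zero.

**Theorem 3.** *(a) Assume (C). Then the set of $(\theta,E)\in Y\times\mathbb R$ with $R_{\theta,E}\neq0$ is countable; list it as $(\theta^l,E^l)$. Given energy-tight data, pass to a subsequence such that*

$$P_{\theta^l,E^l}(D)J^*_{\varepsilon_j,\theta^l}\psi_0^j\rightharpoonup f_l\quad\text{for all }l,$$

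*and put $u_l=u[R_{\theta^l,E^l},f_l]$. Then, for every compact $K\subset\mathbb R^{1+d}$,*

$$\lim_{N\to\infty}\limsup_j\Big\|\psi^j-\sum_{l\le N}e^{-iE^lt/\varepsilon_j^2}J_{\varepsilon_j,\theta^l}u_l\Big\|_{L^2(K)}=0,$$

*and $|\psi^j|^2\to\sum_l\|u_l\|_{\mathfrak h}^2$ vaguely.*

*(b) If (C) fails, there are energy-tight data such that $J^*_{\varepsilon_j,\theta}\psi_0^j\rightharpoonup0$ for every $\theta$, while the limit density has mass one at every time.*

*(c) (G) implies (C).*

## 3. Effective symbols

Fix $(\theta,E)$ and let $\Pi$ be as above, possibly zero. We use analytic perturbation theory [10, Chapters II and VII]. For small $\zeta$, let $\Pi(\zeta)$ be the spectral projection of $H(\theta+\zeta)$ for a small interval about $E$. The map

$$U(\zeta)=\Pi(\zeta)(\Pi\,\Pi(\zeta)\Pi)^{-1/2}:\operatorname{Ran}\Pi\to\operatorname{Ran}\Pi(\zeta)$$

is unitary. As a map into $H^2(\mathbb R^d/\Gamma)$ it is analytic in $\zeta$, and $U(\zeta)=\Pi-S(\zeta\cdot p)\Pi+O(|\zeta|^2)$. Since $H(\theta+\zeta)=H(\theta)+\zeta\cdot p+\frac12|\zeta|^2$, we get

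$$\mathcal M(\zeta):=U(\zeta)^*(H(\theta+\zeta)-E)U(\zeta)=A(\zeta)+B(\zeta)+O(|\zeta|^3).\tag{3}$$

For a frame sequence based at $(\theta,E)$, put $\zeta_j=\theta_j-\theta+\varepsilon_jk$. The rest of the spectrum stays away from $E$, so

$$R_{\alpha_j}(k)=U(\zeta_j)(m_j(k)-i)^{-1}U(\zeta_j)^*+O(\varepsilon_j^2),\qquad m_j(k)=\varepsilon_j^{-2}\big(\mathcal M(\zeta_j)+E-E_j\big).\tag{4}$$

The error estimate holds in $C^1_{\rm loc}(\mathbb R^d_k)$.

**Lemma 4 (compactness).** *Every frame sequence has a subsequence along which $R_{\alpha_j}$ converges in $\mathcal X$, and in $C^1_{\rm loc}$ off the zero set of a nonzero polynomial. The limit $R=\Pi R\Pi$ is rational and has the form $(\Lambda-i)^{-1}P$.*

*Proof.* If $\Pi=0$ the limit is $0$. Otherwise, Taylor's formula gives $m_j=q_j+O(\varepsilon_j)$ in $C^1_{\rm loc}$, where $q_j$ is a Hermitian matrix polynomial of degree at most $2$. Its coefficients need not be bounded.

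By Cramer's rule, $(q_j-i)^{-1}=\mathfrak n_j/\mathfrak d_j$, with polynomials of degree at most $2\operatorname{rank}\Pi$. Normalize the scalar polynomial $\mathfrak d_j$ to have norm one in this finite-dimensional space. Since $\|\mathfrak n_j(k)\|\le|\mathfrak d_j(k)|$ for real $k$, the $\mathfrak n_j$ are bounded too. Extract a subsequence with $\mathfrak n_j\to\mathfrak n$ and $\mathfrak d_j\to\mathfrak d\neq0$.

Off the null set $\{\mathfrak d=0\}$ we have $(q_j-i)^{-1}\to R:=\mathfrak n/\mathfrak d$ in $C^1_{\rm loc}$. The same holds for

$$(m_j-i)^{-1}=(q_j-i)^{-1}\big(1+(m_j-q_j)(q_j-i)^{-1}\big)^{-1},$$

and hence for $R_{\alpha_j}$, by (4).

The identities $R-R^*=2iRR^*=2iR^*R$ pass to the limit. So $R(k)$ is normal, and its nonzero eigenvalues have the form $(\tau-i)^{-1}$ with $\tau$ real. ∎

**Lemma 5.** *(a) $R_{(\varepsilon,\theta,E)}\to R_{\theta,E}$ as $\varepsilon\to0$.*

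*(b) Suppose a frame sequence based at $(\theta,E)$ has $\theta_j-\theta=O(\varepsilon_j)$ and $R_{\alpha_j}\to R\ne0$. Then $E_j-E=O(\varepsilon_j^2)$ and $R_{\theta,E}\ne0$.*

*Proof.* (a) Fix $k$. By (3), the matrix in (4) is $m=A/\varepsilon+B+O(\varepsilon)$. For $w\in\operatorname{Ran}\Pi$ the vectors $v_\varepsilon=(m-i)^{-1}w$ are bounded. Any limit point $v$ satisfies $Av=0$. Since $PA=0$, it also satisfies $P(B-i)v=Pw$. Thus $v=R_{\theta,E}(k)w$.

(b) The function $R_{\alpha_j}$ is a bounded translate of $R'_j=R_{(\varepsilon_j,\theta,E_j)}$. So no subsequence of $R_j'$ tends to $0$.

Put $e_j=(E_j-E)/\varepsilon_j^2$ and suppose $|e_j|\to\infty$ along a subsequence. We may assume $\varepsilon_je_j\to a_0\in[-\infty,\infty]$. At fixed $k$, the matrix in (4) for $R_j'$ has eigenvalues

$$(a-\varepsilon_je_j)/\varepsilon_j+O(1),\qquad a\in\operatorname{spec}A(k).$$

These tend to infinity in modulus unless $a=a_0\neq0$. For finite $a_0\neq0$, the polynomial $\det(A(k)-a_0)$ is nonzero at $k=0$, so this exception occurs only on a null set. Hence $R_j'\to0$, a contradiction.

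So $e_j$ is bounded. Finally $\|R'_j(k)\|\le(1+|e_j|)\|R_{(\varepsilon_j,\theta,E)}(k)\|$, and (a) gives $R_{\theta,E}\neq0$. ∎

**Lemma 6.** *(G) implies (C).*

*Proof.* Suppose $R_{\alpha_j}\to R\neq0$ and $|\theta_j-\theta|/\varepsilon_j\to\infty$. By Lemma 4, along a subsequence there is an open ball on which $\|R_{\alpha_j}\|\ge c>0$ and $\|\nabla R_{\alpha_j}\|\le C$.

Only finitely many bands come within distance $1$ of $E$. For large $j$, choose $k_j$ in the ball so that, at $\xi_j=\theta_j+\varepsilon_jk_j$, all these bands are differentiable and satisfy the inequality in (G). For one of them, the function

$$\mu(k)=\big(\varepsilon_j^{-2}(\lambda_n(\theta_j+\varepsilon_jk)-E_j)-i\big)^{-1}\in\operatorname{spec}R_{\alpha_j}(k)$$

has $|\mu(k_j)|\ge c$.

By normality, $\operatorname{dist}(\mu(k),\operatorname{spec}R_{\alpha_j}(k_j))\le C|k-k_j|$. The point $\mu(k_j)$ is isolated in that spectrum and $\mu$ is continuous. So $|\mu(k)-\mu(k_j)|\le C|k-k_j|$ near $k_j$. Since

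$$\nabla\mu(k_j)=-\mu(k_j)^2\varepsilon_j^{-1}\nabla\lambda_n(\xi_j),$$

we get $\nabla\lambda_n(\xi_j)=O(\varepsilon_j)$. Then (G) gives $\xi_j-\theta=O(\varepsilon_j)$, a contradiction. ∎

This proves Theorem 3(c).

## 4. Dynamics in a frame

If $\hat f$ is supported in $Y/\varepsilon$, then

$$J_\alpha f(x)=e^{i\theta\cdot x/\varepsilon}f(x,x/\varepsilon),\tag{5}$$

where $f$ is taken continuous in $x$. This is clear for trigonometric polynomials in $z$. It extends to all such $f$ because $\sup_x|f(x,z)|\le C_\varepsilon\|f(\cdot,z)\|_{L^2}$. It follows that $(H_\varepsilon-E/\varepsilon^2)J_\alpha=J_\alpha h_\alpha(D)$.

For any function $a(t,x,z)$ with the properties assumed of $V$, put $a_\alpha(t)=J_\alpha^*a(t,x,x/\varepsilon)J_\alpha$. If

$$i\partial_tu=h_\alpha(D)u+V_\alpha(t)u,\qquad u(0)=f,\tag{6}$$

then $e^{-iEt/\varepsilon^2}J_\alpha u$ solves (1) with datum $J_\alpha f$.

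Call $a$ *regular* if it is uniformly Lipschitz in $t$ and its Fourier transform in $x$ is supported in a fixed ball. Convolution in $(t,x)$ shows that every $a$ is a uniform limit of regular functions. If $a$ is regular and $\hat f$ is supported in $\{|k|\le\varrho\}$, then (5) gives $a_\alpha f=af$ once $\varepsilon$ is small in terms of $a$ and $\varrho$. Hence, for every $a$ and $\varrho$,

$$\sup_{t,\theta}\big\|(a_\alpha(t)-a(t))1_{|D|\le\varrho}\big\|\to0\qquad(\varepsilon\to0).\tag{7}$$

Fix a real $\phi\in C_c(\mathbb R^{1+d})$ supported in $\{|t|\le T\}$. Define the quadratic form

$$Q_\varepsilon(\psi_0)=\iint\phi|\psi|^2,$$

where $\psi$ solves (1) with datum $\psi_0$. Its norm is at most $C_\phi=2T\|\phi\|_\infty$.

In the next two lemmas, $\alpha_j$ is a frame sequence based at $(\theta,E)$, and $R_{\alpha_j}\to R=(\Lambda-i)^{-1}P$. We write $h_j,R_j,R,P,\Lambda$ for the corresponding Fourier multipliers. Then $R_j\to R$ and $R_j^*\to R^*$ strongly. By Stone–Weierstrass,

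$$F(h_j,D)\to F(\Lambda,D)P\quad\text{strongly, for all }F\in C_0(\mathbb R\times\mathbb R^d).\tag{8}$$

Likewise $F(h_j)\to F(\Lambda)P$ strongly for $F\in C_0(\mathbb R)$.

**Lemma 7 (strong data).** *Let $f\in\operatorname{Ran}P$ and let $u_j$ solve (6) with $\alpha=\alpha_j$. Then $u_j(t)\to u[R,f](t)$ in $\mathcal H$, locally uniformly in $t$. The same holds from any initial time. Moreover,*

$$\|1_{[E+1,\infty)}(\varepsilon_j^2H_{\varepsilon_j})J_{\alpha_j}f\|\to0.\tag{9}$$

*Proof.* Vectors $Rw=R_jw+o(1)$ are dense in $\operatorname{Ran}P$. Since $\|(\varepsilon_j^2H_{\varepsilon_j}-E_j)J_{\alpha_j}R_jw\|\le\varepsilon_j^2\|w\|$, we get (9).

The functions $e^{-it\tau}(\tau-i)^{-1}$, $|t|\le T$, form a compact subset of $C_0(\mathbb R_\tau)$. So the same density argument gives $e^{-ith_j}P\to e^{-it\Lambda}P$ strongly, uniformly for $|t|\le T$. On the other hand, if $Pw=0$ and $|t_1|,|t_2|\le T$, the spectral theorem gives

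$$\Big\|\int_{t_1}^{t_2}e^{-i(t-s)h_j}w\,ds\Big\|\le C_T\|R_jw\|\to0 .$$

Approximating by step functions, we obtain for every continuous $\mathcal H$-valued $F$

$$\int_0^te^{-i(t-s)h_j}F(s)\,ds\to\int_0^te^{-i(t-s)\Lambda}PF(s)\,ds,$$

uniformly for $|t|\le T$.

Take $F=Vu$ with $u=u[R,f]$, subtract the two Duhamel formulas, and use (7). This gives

$$\|u_j(t)-u(t)\|\le o(1)+\|V\|_\infty\Big|\int_0^t\|u_j(s)-u(s)\|\,ds\Big|.$$

Gronwall's lemma finishes the proof. ∎

By (7), the data $J_{\alpha_j}f$ have limit density $\|u[R,f]\|^2_{\mathfrak h}$. By (9), they are energy-tight. This proves the converse in Theorem 2.

**Lemma 8 (weak data).** *Suppose $f_j\rightharpoonup f$ in $\mathcal H$. Suppose that, for some $L$, $\hat f_j$ is supported in $\{|k|\le L\}$ and $\|h_jf_j\|\le L$. Then $f\in\operatorname{Ran}P$ and*

$$Q_{\varepsilon_j}(J_{\alpha_j}f_j)\to\Phi(R,f):=\iint\phi\,\|u[R,f]\|_{\mathfrak h}^2 .$$

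*Proof.* We may assume $\|f_j\|\le1$. By Duhamel's formula both sides are Lipschitz in $V$ for the supremum norm, uniformly in $j$. So we may assume that $V$ is regular, with Fourier support in $\{|k|\le\varrho_0\}$. Let $u_j$ solve (6) with datum $f_j$, and let $|t|\le T$.

*Frequency bound.* The $n$-th term of the Dyson series for $u_j$ has norm at most $(T\|V\|_\infty)^n/n!$. For large $j$, its Fourier support lies in $\{|k|\le L+n\varrho_0\}$. Hence

$$\lim_{\varrho\to\infty}\limsup_j\|1_{|D|>\varrho}u_j(t)\|=0.\tag{10}$$

*Energy bound.* Comparing the equations for $u_j(\cdot+s)$ and $u_j$ gives

$$\|u_j(t+s)-u_j(t)\|\le\|u_j(s)-f_j\|+T|s|\,\|\partial_tV\|_\infty\le C|s|.$$

So $\|(e^{-ish_j}-1)u_j(t)\|\le(C+\|V\|_\infty)|s|$. Thus $u_j(t)$ lies in the domain of $h_j$, and $u_j(t)=R_jw_j$ with $w_j$ bounded.

*Weak convergence.* Since $R_j^*\to R^*$ strongly, every weak limit point of $u_j(t)$ lies in $\operatorname{Ran}P$. In particular $f$ does. Test $u_j(t)$ against $v\in\operatorname{Ran}P$, and apply Lemma 7 to the evolution of $v$ from time $t$ to time $0$. This shows $u_j(t)\rightharpoonup u(t):=u[R,f](t)$.

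*Local compactness.* Let $\chi=\phi(t,\cdot)$. For any operator-valued symbol $F$, Cauchy–Schwarz gives

$$\|\chi F(D)\|\le\|\chi\|_{L^2}\Big(\int\|F(k)\|^2dk\Big)^{1/2}.$$

So $\chi1_{|D|\le\varrho}R_j$ converges in norm to $\chi1_{|D|\le\varrho}R$. This limit is Hilbert–Schmidt, because $R=\Pi R\Pi$. Together with (10), this shows that the sequence $\chi u_j(t)$ is precompact. Hence $\chi u_j(t)\to\chi u(t)$.

Finally, (7) and (10) give

$$\int\chi|J_{\alpha_j}u_j(t)|^2=\langle u_j(t),\chi u_j(t)\rangle+o(1)\to\langle u(t),\chi u(t)\rangle .$$

Integrate in $t$ by dominated convergence. ∎

## 5. Decoupling, and proof of Theorem 2

Fix a real $g\in C_c^\infty(\mathbb R\times\mathbb R^d)$ supported in the unit ball, with $\int g^2=1$. Put $g_L=g(\cdot/L)$. We take $\varepsilon$ so small that $\varepsilon^2L\le1$ and the closed ball of radius $\varepsilon L$ lies in the interior of $Y$. For $\alpha=(\varepsilon,\theta,E)$ define

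$$G_{\theta,E}=J_\alpha\,g_L(h_\alpha(D),D)\,J_\alpha^*,\qquad d\mathfrak m=\frac{d\theta\,dE}{\varepsilon^{d+2}L^{d+1}}\quad\text{on }Y\times\mathbb R .$$

The next lemma says that the pieces $G_{\theta,E}\psi_0$ hardly interfere, uniformly in $\varepsilon$.

**Lemma 9.** *For all $\psi_0\in L^2$ we have $\int\|G_{\theta,E}\psi_0\|^2d\mathfrak m=\|\psi_0\|^2$ and*

$$\Big|Q_\varepsilon(\psi_0)-\int Q_\varepsilon(G_{\theta,E}\psi_0)\,d\mathfrak m\Big|\le\delta(L)\|\psi_0\|^2 .$$

*Here $\delta(L)\to0$ as $L\to\infty$, and $\delta$ does not depend on $\varepsilon$. If $V$ and $\phi$ are Lipschitz in $(t,x)$, then $\delta(L)=O(1/L)$.*

*Proof.* For $(s,y)\in\mathbb R\times\varepsilon\Gamma$ let $\mathcal T_{s,y}\psi_0=(e^{-isH_\varepsilon}\psi_0)(\cdot+y)$. On $\mathbb R\times Y/\varepsilon$, expand

$$g_L(\tau,k)=\sum_{y\in\varepsilon\Gamma}\int w(s,y)e^{-is\tau+iy\cdot k}\,ds,$$

where $w$ decays rapidly. The intertwining properties of $J_\alpha$ give

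$$G_{\theta,E}=\sum_y\int w(s,y)\,e^{isE/\varepsilon^2-i\theta\cdot y/\varepsilon}\,\mathcal T_{s,y}\,ds.\tag{11}$$

Apply Plancherel's theorem on $\mathbb R\times\varepsilon\Gamma$, for $L^2(\mathbb R^d)$-valued functions. For every bounded quadratic form $Q$ it gives

$$\int Q(G_{\theta,E}\psi_0)\,d\mathfrak m=\sum_y\int\mathfrak p(s,y)\,Q(\mathcal T_{s,y}\psi_0)\,ds,\qquad\mathfrak p=\frac{2\pi|Y|}{\varepsilon^dL^{d+1}}|w|^2 .$$

By Parseval's identity for $g_L$ and $\nabla g_L$, the function $\mathfrak p$ is a probability density with second moment $L^{-2}\|\nabla g\|_{L^2}^2$. Taking $Q=\|\cdot\|^2$ proves the first claim.

Now let $\|\psi_0\|=1$, and let $\omega$ be a bounded modulus of continuity for $V$ and $\phi$ in $(t,x)$. Since $y/\varepsilon\in\Gamma$, the function $\psi(t+s,x+y)$ solves (1) with external potential $V(t+s,x+y,x/\varepsilon)$. Its initial value is within $\min(2,|s|\|V\|_\infty)$ of $\mathcal T_{s,y}\psi_0$. Duhamel's formula and a change of variables in $\phi$ therefore give

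$$|Q_\varepsilon(\mathcal T_{s,y}\psi_0)-Q_\varepsilon(\psi_0)|\le C\big(\min(1,|s|)+\omega(|s|+|y|)\big),$$

with $C$ depending only on $V$ and $\phi$. Integrate against $\mathfrak p$. Chebyshev's inequality gives $\delta(L)\to0$. In the Lipschitz case, Cauchy–Schwarz gives $\delta(L)=O(1/L)$. ∎

By (11), $G_{\theta,E}$ is $\Gamma^*$-periodic in $\theta$, is continuous in $(\theta,E)$, and commutes with $H_\varepsilon$. It vanishes on the spectral subspace $|\varepsilon^2H_\varepsilon-E|>1$. Hence $G_{\theta,E}=0$ for $E<-\|W\|_\infty-1$, and

$$\int_{E>M}\|G_{\theta,E}\psi_0\|^2d\mathfrak m\le\|Z_M\psi_0\|^2,\qquad Z_M:=1_{[M-1,\infty)}(\varepsilon^2H_\varepsilon).\tag{12}$$

**Proof of Theorem 2.** Let $\mathcal B$ be the closed unit ball of $\mathcal H$ with its weak topology. It is compact and metrizable, so $\mathcal Z=\overline Y\times\mathbb R\times\mathcal X\times\mathcal B$ is a Polish space.

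Fix $L$. For $\alpha=(\varepsilon_j,\theta,E)$ put $f_\alpha=g_L(h_\alpha(D),D)J_\alpha^*\psi_0^j$. By Lemma 9, $\|f_\alpha\|^2d\mathfrak m$ is a probability measure. Let $\nu_{j,L}$ be its image under

$$(\theta,E)\mapsto\big(\theta,E,R_\alpha,f_\alpha/\|f_\alpha\|\big)\in\mathcal Z.$$

For each $M$, the set $\{R_{(\varepsilon_j,\theta,E)}:j\ge1,\ \theta\in\overline Y,\ |E|\le M\}$ is precompact in $\mathcal X$. This follows from Lemma 4 and from continuity in $(\theta,E)$ for fixed $j$. By (12) and energy-tightness, the sequence $(\nu_{j,L})_j$ is therefore tight. Prokhorov's theorem and a diagonal argument give one subsequence along which $\nu_{j,L}\to\nu_L$ weakly for every $L$. Neither $V$ nor $\phi$ has been used in this construction.

Let $\mathcal Z_L\subset\mathcal Z$ be the set of limits of all sequences $(\theta_j,E_j,R_{\alpha_j},f_j)$ in $\mathcal Z$ that satisfy the hypotheses of Lemma 8 with this $L$. By a diagonal argument and Lemma 8, $\mathcal Z_L$ is closed and $\Phi$ is continuous on it.

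By Skorokhod's representation theorem, the $\nu_{j,L}$ are the laws of random variables that converge almost surely to one with law $\nu_L$. Almost every realization satisfies the hypotheses of Lemma 8. So $\nu_L(\mathcal Z_L)=1$, and bounded convergence gives

$$\int Q_{\varepsilon_j}(G_{\theta,E}\psi_0^j)\,d\mathfrak m\to\int\Phi\,d\nu_L .$$

By Lemma 9,

$$\limsup_j\Big|Q_{\varepsilon_j}(\psi_0^j)-\int\Phi\,d\nu_L\Big|\le\delta(L)$$

for every $L$. Thus both limits in the theorem exist and are equal, with error at most $\delta(L)$ at level $L$. ∎

## 6. Proofs of Theorems 1 and 3

We first check the countability claim in Theorem 3(a). If it failed, there would be $M,\eta>0$ and infinitely many points $(\theta_j,E_j)\in Y\times[-M,M]$ with $\|R_{\theta_j,E_j}\|_{\mathcal X}\ge\eta$. Each $H(\xi)$ has finitely many eigenvalues below $M$. So we may assume $(\theta_j,E_j)\to(\theta,E)$ with $\theta_j\ne\theta$.

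By Lemma 5(a), we can choose $\varepsilon_j=o(|\theta_j-\theta|)$ with $\|R_{(\varepsilon_j,\theta_j,E_j)}\|_{\mathcal X}\ge\eta/2$. Lemma 4 then gives a subsequence with a nonzero limit, contradicting (C).

The next proposition concerns data $r_0^j$ with $\|r_0^j\|\le2$, in either of two settings.

* **(I)** $r_0^j=J_{\varepsilon_j,\theta_0}b$, with $\theta_0\in Y$ and a band-limited $b$ both fixed. The list $(\theta^l,E^l)$ enumerates $\{\theta_0\}\times\operatorname{spec}H(\theta_0)$.
* **(II)** Condition (C) holds, and the list is that of Theorem 3(a).

**Proposition 10.** *Given $\eta,M>0$, there is $N$ with the following property. If $P_{\theta^l,E^l}(D)J^*_{\varepsilon_j,\theta^l}r_0^j\rightharpoonup0$ for all $l\le N$, then*

$$\limsup_j|Q_{\varepsilon_j}(r_0^j)|\le\eta+C_\phi\limsup_j\|Z_Mr_0^j\|^2 .$$

*In setting (II), $N$ does not depend on the data.*

*Proof.* Fix $L$ with $\delta(L)\le\eta/8$. By Lemma 9, up to an error $\eta/2$ it suffices to estimate $\int|Q_{\varepsilon_j}(G_{\theta,E}r_0^j)|\,d\mathfrak m$. We regard $\theta$ modulo $\Gamma^*$.

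The region $E>M$ is controlled by (12). So we restrict to $-\|W\|_\infty-1\le E\le M$. In setting (I) we also restrict to $|\theta-\theta_0|\le C\varepsilon$, since otherwise $G_{\theta,E}r_0^j=0$ by Fourier support. Let

$$\Omega_N^\varepsilon=\bigcup_{l\le N}\big\{(\theta^l+\varepsilon\kappa,\,E^l+\varepsilon^2e):\ |\kappa|,|e|\le N\big\}.$$

*Outside $\Omega_N^\varepsilon$.* We claim that for some $N$, all $\varepsilon\le1/N$, and all remaining $(\theta,E)\notin\Omega_N^\varepsilon$,

$$|Q_\varepsilon(G_{\theta,E}\psi_0)|\le\tfrac\eta8\|G_{\theta,E}\psi_0\|^2\quad\text{for every }\psi_0 .$$

Otherwise, choose a counterexample with frame $\alpha_N=(\varepsilon_N,\theta_N,E_N)$ for each large $N$. By Lemma 4, a subsequence is based at some $(\theta,E)$ with $\theta\in Y$ and has a limit symbol $R$. We may also assume that the normalized envelopes of the counterexamples converge weakly. Lemma 8 then shows that $R\ne0$.

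In both settings it follows that $\theta_N-\theta=O(\varepsilon_N)$. By Lemma 5(b), $(\theta,E)$ is in the list and $E_N-E=O(\varepsilon_N^2)$. So $(\theta_N,E_N)\in\Omega_N^{\varepsilon_N}$ for large $N$, a contradiction. The claim follows, and this region contributes at most $\eta/2$.

*Inside $\Omega_N^\varepsilon$.* On the $l$-th box, $d\mathfrak m=L^{-d-1}d\kappa\,de$. Let $\alpha_j=(\varepsilon_j,\theta^l,E^l)$ and fix $(\kappa,e)$. For large $j$, (11) shows that the corresponding piece of $r_0^j$ is $J_{\alpha_j}f_j$, where

$$f_j=g_L(h_{\alpha_j}(D)-e,\,D-\kappa)\,J_{\alpha_j}^*r_0^j .$$

By Lemma 5(a) and (8), the self-adjoint operator in front converges strongly to an operator with range in $\operatorname{Ran}P_{\theta^l,E^l}(D)$. The hypothesis therefore gives $f_j\rightharpoonup0$. By Lemma 8, $Q_{\varepsilon_j}(J_{\alpha_j}f_j)\to0$. By dominated convergence, each box contributes $o(1)$. ∎

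### Proof of Theorem 1

We have $\psi_0^\varepsilon=Jf+o(1)$. All terms in the asserted expansions are linear in $f$ and bounded uniformly in $\varepsilon$ and $t$. So we may assume that $f$ is band-limited, has finitely many nonzero components $\Pi_Ef$, and has norm at most $1$.

*(a) and (b).* The expansion follows from Lemmas 5(a) and 7. For small $\varepsilon$ we have $J^*Jb=b$, and $P_{\theta,E}(D)b=0$ for every $E$. Also $\|Z_MJb\|\le C/(M-1)$ for $M>1$. Proposition 10 in setting (I), with $\eta\to0$ and $M\to\infty$, gives $Q_\varepsilon(Jb)\to0$ for every $\phi$. Thus $r^\varepsilon\to0$ in $L^2_{\rm loc}$.

Let $v^\varepsilon=\sum_Ee^{-iEt/\varepsilon^2}u_E$. The eigenspaces of $H(\theta)$ are orthogonal, so $\|v^\varepsilon(t,x)\|^2_{\mathfrak h}=\rho(t,x)$. For $|t|\le T$, the vectors $v^\varepsilon(t)$ stay in a compact subset of $\mathcal H$. So (7) gives

$$\int\chi|Jv^\varepsilon(t)|^2\to\int\chi\rho(t),$$

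uniformly for $|t|\le T$. This proves (a) and (b).

*(c).* By linearity, we may assume $b=\Pi_Eb$ when studying $r^\varepsilon$. Let $\alpha=(\varepsilon,\theta,E)$ and fix $k$.

Define an anti-Hermitian matrix $X$ by its blocks between the eigenspaces of $A(k)$: put $X_{aa'}=B_{aa'}/(a-a')$ for $a\ne a'$, and $X_{aa}=0$. Then $[X,A]=B^\sharp-B$, so

$$e^{\varepsilon X}(A/\varepsilon+B)e^{-\varepsilon X}=A/\varepsilon+B^\sharp+O(\varepsilon).$$

The matrices $A$ and $B^\sharp$ commute. By (3) and dominated convergence in $k$, uniformly for $|t|\le T$,

$$e^{-ith_\alpha(D)}b=w^\varepsilon(t)+o(1),\qquad w^\varepsilon(t)=e^{-itA(D)/\varepsilon}e^{-itB^\sharp(D)}b .$$

Let $c=\Pi_Ec\in\mathcal H$ satisfy $P_{\theta,E}(D)c=0$. Then $e^{-isA(D)}c\rightharpoonup0$ as $|s|\to\infty$. Indeed, in polar coordinates $A(\varrho\sigma)=\varrho A(\sigma)$, and only nonzero eigenvalues of $A(\sigma)$ occur. So we can apply the Riemann–Lebesgue lemma in $\varrho$ and dominated convergence in $\sigma$.

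The vectors $e^{-itB^\sharp(D)}b$, $|t|\le T$, are of this type and form a compact set. Therefore $w^\varepsilon(t)\rightharpoonup0$, locally uniformly in $t\neq0$.

The operator $\chi\Pi_E1_{|D|\le\varrho}$ is compact for $\chi\in C_0$. So is $V(t)\Pi_E1_{|D|\le\varrho}$, because $\|V(t,x,\cdot)\Pi_E\|\to0$ as $|x|\to\infty$, by dominated convergence. Hence $\chi w^\varepsilon(t)\to0$ locally uniformly in $t\ne0$. Using (7), we also get $V_\alpha(t)w^\varepsilon(t)\to0$ for each $t\ne0$.

By Duhamel's formula and dominated convergence, the solution of (6) with datum $b$ is $w^\varepsilon(t)+o(1)$, uniformly for $|t|\le T$. This is the expansion in (c). By (7) again, $\chi r^\varepsilon(t)\to0$ locally uniformly in $t\ne0$, which gives the convergence of the density. ∎

### Proof of Theorem 3

*(a).* Assume $\|\psi_0^j\|\le1$ and $\phi\ge0$. Let $\theta\ne\theta'$ be points of $Y$, and let $a=1$ or $a=\phi(t,\cdot)$. Then

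$$\langle J_{\varepsilon,\theta}v,\,aJ_{\varepsilon,\theta'}v'\rangle\to0\qquad\text{for all }v,v'\in\mathcal H.$$

Indeed, for band-limited $v,v'$ and regular $a$, the Fourier supports are disjoint when $\varepsilon$ is small. The general case follows by approximation. By (7), the same conclusion holds if $\theta=\theta'$ and $v,v'$ take values in different eigenspaces of $H(\theta)$. So terms with different indices $l$ are asymptotically orthogonal.

Put

$$r_0^j=\psi_0^j-\sum_{l\le N}J_{\varepsilon_j,\theta^l}f_l .$$

By this orthogonality, $\limsup_j\|r_0^j\|^2\le1-\sum_{l\le N}\|f_l\|^2$. In particular $\sum_l\|f_l\|^2\le1$. Also, $r_0^j$ satisfies the weak convergence hypothesis of Proposition 10 for $l\le N$. By (9),

$$\limsup_j\|Z_Mr_0^j\|\le\limsup_j\|Z_M\psi_0^j\|+\Big(\sum_{E^l>M-2}\|f_l\|^2\Big)^{1/2}.$$

The right side does not depend on $N$ and tends to $0$ as $M\to\infty$. Proposition 10 therefore gives $\lim_N\limsup_jQ_{\varepsilon_j}(r_0^j)=0$. Together with Lemma 7, this proves the $L^2(K)$ statement. The density formula follows from (7) and the asymptotic orthogonality.

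*(b).* Take a frame sequence based at $(\theta,E)$ with $R_{\alpha_j}\to R\ne0$ and $|\theta_j-\theta|/\varepsilon_j\to\infty$. Take a band-limited unit vector $f\in\operatorname{Ran}P(D)$, and put $\psi_0^j=J_{\alpha_j}f$.

For every $\theta'$ we have $\operatorname{dist}(\theta_j-\theta',\Gamma^*)/\varepsilon_j\to\infty$. So $J^*_{\varepsilon_j,\theta'}\psi_0^j\rightharpoonup0$, by Fourier support. By Lemma 7, the data are energy-tight and their limit density is that of $u[R,f]$. It has mass one at every time.

Part (c) is Lemma 6. ∎

## 7. Two examples

### An incompressible effective mass equation

Accidental threefold cones on the square lattice are known for wave operators; see Ammari, Fu and Li [2] and the references there. The same tuning idea gives a Schrödinger example with a nontrivial constraint.

Let $\Gamma=2\pi\mathbb Z^2$, $\theta=0$, and

$$W=\delta\,(\cos2z_1+\cos2z_2+4\beta\cos z_1\cos z_2).$$

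For $\delta=0$, the eigenvalue $\frac12$ has the orthonormal eigenfunctions

$$\cos z_1+\cos z_2,\qquad\cos z_1-\cos z_2,\qquad\sqrt2\sin z_1,\qquad\sqrt2\sin z_2 .$$

The first two are even in both variables, and are respectively even and odd under $z_1\leftrightarrow z_2$. The last two are odd in exactly one variable. These four symmetry sectors are invariant under $H(0)$.

First-order perturbation theory gives eigenvalues $\frac12+\delta c+O(\delta^2)$, with respectively

$$c=\tfrac12+2\beta,\qquad\tfrac12-2\beta,\qquad-\tfrac12,\qquad-\tfrac12 .$$

The last two eigenvalues are exactly equal, by symmetry. For small $\delta>0$, the intermediate value theorem gives $\beta\in(\frac14,\frac34)$ for which the second also equals them. This is an eigenvalue of multiplicity exactly three.

Choose real normalized eigenfunctions $v_0\approx\cos z_1-\cos z_2$ and $v_1\approx\sqrt2\sin z_1$ in their sectors, and put $v_2(z_1,z_2)=-v_1(z_2,z_1)$. By symmetry,

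$$A(k)(w_0v_0+w_1v_1+w_2v_2)=-ia\big(w_0(k_1v_1+k_2v_2)-(k_1w_1+k_2w_2)v_0\big),$$

where $a=\langle v_1,\partial_1v_0\rangle=-2^{-1/2}+O(\delta)\ne0$.

Thus $P(D)$ discards $w_0$ and acts on $w=(w_1,w_2)$ as the Leray projection $\mathbb P$ onto divergence-free fields. For $V=V(t,x)$, equation (2) becomes

$$i\partial_tw=\Lambda(D)w+\mathbb P(Vw),\qquad\operatorname{div}w=0,$$

with $\Lambda$ scalar and homogeneous of degree two. The potential acts nonlocally. By Theorem 1, the component $w_0$ and the gradient part of the initial field contribute nothing to the limit density.

### A degenerate critical point

Let $\lambda_n(\theta)$ be simple, with $\nabla\lambda_n(\theta)=0$. Suppose $\lambda_n''(\theta)\sigma=0$ for some $\sigma\neq0$. Take $\theta_j=\theta+\varepsilon_j^{1/2}\sigma$ and $E_j=\lambda_n(\theta_j)$. Taylor's formula in (4) gives the effective symbol

$$P=\Pi,\qquad\Lambda(k)=\tfrac12\lambda_n'''(\theta)(\sigma,\sigma,k)+\tfrac12k\cdot\lambda_n''(\theta)k .$$

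So (C) fails at every degenerate critical point of a simple band. Theorem 2 still applies, with no rank condition on the Hessian, and its effective equations may then contain a finite drift.
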